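# Counting Albert algebras over all rings of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi, Petersson and Racine proved that there are four Albert algebras over $\mathbb Z$, in two isotopy classes. We count Albert algebras over every ring of $S$-integers of a number field. The hard case is the number $h(F)$ of definite algebras over the integers of a totally real field $F$. We prove an asymptotic formula for $h(F)$, with a power saving in the discriminant that is uniform over all totally real fields of all degrees. We also compute the second term exactly and determine the order of the remainder in each fixed degree. As a consequence, almost all of these algebras have no nontrivial automorphism.

## 1. Introduction

### Known results

Let $\mathcal O$ be Coxeter's order in the real octonions $\mathbb O$. Garibaldi, Petersson and Racine [GPR, Thm. 14.3], building on [Gr1, EG, Co], proved that there are exactly four Albert algebras over $\mathbb Z$ up to isomorphism, and two up to isotopy. Two of the four are definite: $\mathrm{Her}_3(\mathcal O)$ and its Elkies–Gross isotope. Höhn [Hö] recently gave another proof of the definite classification over $\mathbb Z$.

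Over other rings of integers, indefinite algebras are controlled by strong approximation ([Ha], [GPR, §11]). So let $F$ be totally real, of degree $d$ and discriminant $D$. An Albert $O_F$-algebra is *definite* if it becomes $\mathrm{Her}_3(\mathbb O)$ at every real place. Let $h(F)$ be the number of isomorphism classes of definite algebras. The mass formula [Gr2, §9] gives their weighted number:

$$M(F):=\sum_J\frac1{|\mathrm{Aut}\,J|}=2^{-4d}\zeta_F(-1)\zeta_F(-5)\zeta_F(-7)\zeta_F(-11).$$

Hence $M(F)\le h(F)\le M(F)\max_J|\mathrm{Aut}\,J|$. These bounds differ by a factor of at least $|\mathrm{Aut}\,\mathrm{Her}_3(\mathcal O)|>4\cdot10^9$. Kirschmer's theorem on one-class genera [Ki] shows that $h(F)\ne1$. I know of no earlier asymptotic formula for $h(F)$, even for real quadratic fields.

### Results

The first theorem is a routine application of strong approximation. It reduces the whole counting problem to $h(F)$.

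**Theorem A.** *Let $R$ be a Dedekind domain whose fraction field $F$ is a number field with $r$ real places. There are exactly $2^r$ isotopy classes of Albert $R$-algebras. There are exactly $3^r$ isomorphism classes, unless $F$ is totally real and $R=O_F$. In that case there are $3^r-1+h(F)$, and all definite algebras are isotopes of $\mathrm{Her}_3(\mathcal O\otimes O_F)$.*

For a finite place $v$, let $q_v$ be the size of the residue field and $e_v$ the absolute ramification index. Put

$$\beta(F)=\prod_{v\mid 2}\Big(1+(1-q_v^{-8})\sum_{j=1}^{e_v}q_v^{11j}\Big),$$

$$M'(F)=2^{-4d}\,\beta(F)\,\zeta_F(-1)\zeta_F(-3)\zeta_F(-5)\zeta_F(-7).$$

For even $k\geq 2$, the functional equation reads

$$2^{-d}|\zeta_F(1-k)|=D^{k-1/2}\Big(\frac{(k-1)!}{(2\pi)^k}\Big)^d\zeta_F(k).\tag{1}$$

Thus $M(F)\asymp_d D^{26}$ and $M'(F)\asymp_d D^{18}$. The main new result is the following.

**Theorem B.** *There is an absolute constant $C$ such that the following hold for every totally real field $F$.*

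1. *We have*
$$M(F)\le h(F)\le(1+CD^{-2})\,M(F).$$
*At most $CD^{-2}M(F)$ of the definite Albert $O_F$-algebras have a nontrivial automorphism.*

2. *We have*
$$h(F)=M(F)+M'(F)+E(F),\qquad c_d\,D^{12}\le E(F)\le C^d D^{12},$$
*where $c_d>0$ depends only on $d$.*

Part 1 is unconditional and has no restriction on the degree. In particular, it applies in infinite class field towers, where $D$ grows only exponentially with $d$.

**Corollary C.** *As $F$ runs through all totally real fields, the proportion of definite Albert $O_F$-algebras with trivial automorphism group tends to $1$. These algebras have no idempotents other than $0$ and $1$, so they are not reduced. In each fixed degree, the number of definite algebras with a nontrivial automorphism is $\asymp_d D^{18}$.*

By contrast, both definite algebras over $\mathbb Z$ have more than $6\cdot10^8$ automorphisms. Theorem B does not give the exact value of $h(F)$ for an individual field.

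The proof writes $h(F)$ as a sum over torsion conjugacy classes, as in Eichler's class number formula. The use of Odlyzko's discriminant bounds to absorb factors exponential in $d$ is familiar from work on noncompact arithmetic quotients [BP, Fr]. The difficulty here lies at the primes dividing the order of a torsion element. There can be up to $d$ of them, with arbitrary ramification, and the local bounds there must be small enough to beat Odlyzko's constant. These bounds are proved in §4.

## 2. Proof of Theorem A

We use the following facts from [GPR, §§9, 11, 13, 15].

* The automorphism group scheme of an Albert algebra is semisimple of type $F_4$. The isometry group scheme of its cubic norm is simply connected of type $E_6$.
* Albert algebras over the completions $O_v$ and $F_v$ at a finite place are split.
* Albert $F$-algebras are reduced and are classified by their real completions. There are $3^r$ of them, in $2^r$ isotopy classes.
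* Over any ring, two Albert algebras are isotopic if and only if their norms are isometric.

Strong approximation [PR, Thm. 7.12] has the following consequence. Let $\mathbf G\subset GL(V)$ be simply connected and absolutely almost simple over $F$. Suppose $\mathbf G$ is noncompact at some place that is not a prime of $R$. Then two $R$-lattices in $V$ that are $\mathbf G(F_v)$-equivalent at every prime $v$ of $R$ are $\mathbf G(F)$-equivalent.

Every Albert $F$-algebra $A$ has an Albert $R$-model. Indeed, any lattice in $A$ is an Albert algebra at almost all primes, and at the remaining primes we can replace it by a split model. Any two models are locally isomorphic. By strong approximation the model is unique, unless $\mathbf{Aut}(A)$ is compact at every place outside $R$. That happens exactly when $R=O_F$, the field $F$ is totally real, and $A$ is definite. This gives the number of isomorphism classes.

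Now suppose two Albert $R$-algebras are isotopic over $F$. A norm isometry identifies them with lattices in a single algebra $A$. Both are split at every prime, so these lattices are locally equivalent under the norm isometry group of $A$. This group is isotropic, since it contains the operators $U_{\mathrm{diag}(a,b,c)}$ with $abc=1$. By strong approximation the two norms are isometric over $R$. So isotopy classes over $R$ and over $F$ correspond bijectively. ∎

## 3. The class number as a sum over conjugacy classes

From now on $F$ is totally real, and we write $h,M,M',E$ for $h(F),M(F),M'(F),E(F)$. Put

$$J=\mathrm{Her}_3(\mathcal O)\otimes O_F,\qquad G=\mathbf{Aut}(J),\qquad K_v=G(O_v),\qquad K=\prod_{v\nmid\infty} K_v.$$

The group $G$ is simply connected of dimension $52$. By §2, definite algebras correspond to the double cosets $x=[g]\in G(F)\backslash G(\mathbb A_f)/K$. Their automorphism groups are the finite groups $\Gamma_x=G(F)\cap gKg^{-1}$.

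For the geometric conjugacy class $X$ of a torsion element of $G(F)$, put

$$m(X)=\sum_x\frac{|\Gamma_x\cap X(F)|}{|\Gamma_x|}.$$

Then

$$h=\sum_X m(X),\qquad m(\{1\})=M.\tag{2}$$

### 3.1. Centralizers

Let $\gamma\in X(F)$ have order $N>1$. By Steinberg's theorem its centralizer $H=H_\gamma$ is connected and reductive. Put

$$n=\dim X=52-\dim H,\qquad z=\dim Z(H)\le4.$$

Up to conjugacy, the root system of $H$ is generated by a proper subset of the extended Dynkin diagram of $F_4$. If $z=0$, the possibilities are:

| type of $H$ | $B_4$ | $A_1C_3$ | $A_2A_2$ | $A_3A_1$ |
|---|---|---|---|---|
| $N$ | 2 | 2 | 3 | 4 |
| $n$ | 16 | 28 | 36 | 34 |

In general, $H$ lies geometrically in a Levi subgroup of semisimple rank $4-z$. Therefore

$$z\ge1\ \Rightarrow\ n\ge30,\qquad z\ge2\ \Rightarrow\ n\ge40.\tag{3}$$

We call the involutions with centralizer of type $B_4$ *reflections*, and denote their class by $X_1$.

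Let $\chi$ be the $z$-dimensional Artin representation on $X^*(H_{\bar F})\otimes\mathbb C$. Write $\tau$ for the Tamagawa number, and $\ker^1(H)$ for the set of everywhere locally trivial classes in $H^1(F,H)$.

**Lemma 1.** *Suppose $N$ is prime or $N=4$.*

1. *$[F(\zeta_N):F]\le12$. In particular $N\le12d+1$.*
2. *$\chi$ is a sum of $z$ totally odd characters of $\mathrm{Gal}(F(\zeta_N)/F)$. In particular $z=0$ if $N=2$.*
3. *$L(1,\chi)\le(3.4^d D^{1/4})^z$.*
4. *$\tau(H)\,|\ker^1(H)|\le16$.*

*Proof.* Choose a maximal $F$-torus $T\subset H$; it contains $\gamma$. A Galois element $\sigma$ acts on $X^*(T)$ through an element $w$ of the Weyl group of $F_4$. If $\sigma\zeta_N=\zeta_N^a$, then $(w\lambda)(\gamma)=\lambda(\gamma)^a$ for all $\lambda\in X^*(T)$. So the order of $a$ modulo $N$ divides the order of $w$, which is at most $12$. Since $\mathrm{Gal}(F(\zeta_N)/F)$ is cyclic, part 1 follows.

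If $a=1$, then $w$ fixes $\gamma$. It therefore lies in the Weyl group of $H$ and acts trivially on $X^*(H_{\bar F})$. Every complex conjugation acts on this lattice by $-1$, because $H$ is compact at all real places. This proves part 2.

Let $\psi$ be a constituent of $\chi$, and let $Q$ be the norm of its finite conductor. We claim that $Q\le13^d$. If $N=4$, the conductor divides $4$. If $N=p$ is odd, then $F(\zeta_p)/F$ is tame, and part 1 gives $e_v\ge(p-1)/12$ for $v\mid p$. So
$$Q\le\prod_{v\mid p}q_v\le p^{\,d\min(1,\,12/(p-1))}\le13^d.$$

The completed $L$-function
$$(DQ)^{s/2}\Big(\pi^{-(s+1)/2}\,\Gamma\big(\tfrac{s+1}2\big)\Big)^dL(s,\psi)$$
is entire and bounded in vertical strips. By the functional equation and the Phragmén–Lindelöf principle, its modulus at $s=1$ is at most its supremum on $\mathrm{Re}\,s=3/2$. Hence
$$|L(1,\psi)|\le(DQ)^{1/4}\big(\pi^{-1/4}\Gamma(5/4)\zeta(3/2)\big)^d\le D^{1/4}(13^{1/4}\cdot1.78)^d.$$
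This proves part 3.

By the Ono–Sansuc–Kottwitz formula ([Ko1, §§4–5], [Ko3]), $\tau(H)|\ker^1(H)|$ is the order of the torsion subgroup of the Galois coinvariants of the algebraic fundamental group $\pi_1(H)$. The torsion subgroup of $\pi_1(H)$ is $\pi_1(H^{\mathrm{der}})$, of order at most $2^{4-z}$. On the free quotient, of rank $z$, Galois acts through a finite cyclic group $\langle\sigma\rangle$ without invariants. The coinvariants of that quotient have order $\det(1-\sigma)\le2^z$. This proves part 4. ∎

### 3.2. Measures

Let $B$ be $-1/18$ times the Killing form on $\mathfrak g=\mathrm{Lie}\,G$. It is positive definite at the real places, and long roots have squared length $2$. A Chevalley basis shows that $B$ is integral on $\mathfrak g(O_v)$ for all finite $v$, and unimodular if $v\nmid2$.

On a nondegenerate subspace of $\mathfrak g(F_v)$, use the Haar measure in which the lattice with basis $(b_i)$ has volume $|\det B(b_i,b_j)|_v^{1/2}$. At real places use Euclidean measure. This defines Haar measures on $G(F_v)$ and on the centralizers $H_{\gamma'}(F_v)$ for $\gamma'\in X(F_v)$. Their quotients define an invariant measure $\nu_v$ on $X(F_v)$.

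By the product formula, the quotient of Tamagawa measures on an adelic orbit is

$$\nu=D^{-n/2}L(1,\chi)\prod_{v\mid\infty}\nu_v\prod_{v\nmid\infty}L_v(1,\chi)^{-1}\nu_v .$$

Put $\mathcal K=G(F\otimes\mathbb R)\times K$. Integrate $\sum_{\gamma\in X(F)}1_{\mathcal K}(g^{-1}\gamma g)$ over $G(F)\backslash G(\mathbb A)$, which has volume $\tau(G)=1$. Unfolding gives

$$\frac{m(X)}M=\sum_{\gamma\in G(F)\backslash X(F)}\tau(H_\gamma)\;\nu\big((G(\mathbb A)\cdot\gamma)\cap\mathcal K\big).\tag{4}$$

At a real place, $X(F_v)$ is a single conjugacy class of a compact group. The volume formula for compact flag manifolds [BGV, Ch. 7] gives

$$V_H:=\nu_v(X(F_v))=(2\pi)^{n/2}\frac{\Pi_H}{\Pi_G},\qquad \Pi_H=\prod_{\alpha\in\Phi_H^+}\langle\alpha,\rho_H\rangle=2^{-s}\prod_i m_i!\,.$$

Here the $m_i$ are the exponents of $H$, and $s$ is the number of its positive roots that are short in $F_4$. Thus

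$$\Pi_G=\frac{5!\,7!\,11!}{2^{12}}=5\,893\,965\,000,\qquad \Pi_{B_3}=90,\qquad\Pi_{C_3}=\Pi_{A_1C_3}=\frac{45}4.$$

For every other proper centralizer except $B_4$ we have $\prod m_i!\le12$. So $\Pi_H\le90$ whenever $X\ne X_1$.

**Proposition 2.** *Suppose $N$ is prime or $N=4$, and let $p$ be the prime dividing $N$. Put $W(X)=\prod_{v\mid p}\nu_v(X(F_v)\cap K_v)$. Then*

$$\frac{m(X)}M\le16\,W(X)\Big[V_H\,\zeta(2)^{4-z}\big(3.4\,(1+\tfrac1p)\big)^z\Big]^d D^{-n/2+z/4}.$$

*Proof.* The groups $H_\gamma$ in (4) are inner forms of one another, so they have the same $\chi$, $\tau$ and $|\ker^1|$. Each adelic orbit contains at most $|\ker^1(H)|$ rational orbits. By Lemma 1,
$$m(X)/M\le16\,\nu(X(\mathbb A)\cap\mathcal K).$$

Let $v\nmid p$ be finite, with residue field $k$ of size $q$. We may assume that $X(F_v)\cap K_v$ contains an element $\gamma'$. For every root $\alpha$, the number $1-\alpha(\gamma')$ is zero or a unit. By [Ko2, Prop. 7.1], the centralizer $\mathcal H$ of $\gamma'$ is reductive over $O_v$, and $X(F_v)\cap K_v$ is a single $K_v$-orbit.

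Since $N$ is a unit at $v$, the lattice $\mathrm{Lie}\,\mathcal H$ is an orthogonal direct summand of $\mathfrak g(O_v)$. Its complement is integral, so has volume at most $1$. Hence
$$\nu_v(X(F_v)\cap K_v)\le q^{-n}\frac{|G(k)|}{|\mathcal H(k)|},\quad\text{with equality if }v\nmid2.\tag{5}$$
The order formula for finite reductive groups gives $|G(k)|\le q^{52}$ and
$$|\mathcal H(k)|\ge q^{52-n}L_v(1,\chi)^{-1}(1-q^{-2})^{4-z}.$$
So the finite places not above $p$, with their convergence factors, contribute at most $\zeta_F(2)^{4-z}\le\zeta(2)^{(4-z)d}$.

There are at most $d$ places above $p$, and at each of them $L_v(1,\chi)^{-1}\le(1+1/p)^z$. The bound on $L(1,\chi)$ in Lemma 1 finishes the proof. ∎

## 4. The primes dividing the order

Let $N$ be a power of $p$, and fix $v\mid p$. Write $O,\varpi,k,q,e$ for the valuation ring, a uniformizer, the residue field, its size, and the absolute ramification index. Normalize $|\varpi|=q^{-1}$. Put $\Omega=X(F_v)\cap K_v$ and $\mathfrak g_O=\mathfrak g(O)$.

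For $\gamma\in\Omega$, write $\mathfrak g(F_v)=\mathfrak h_\gamma\perp\mathfrak m_\gamma$, where $\mathfrak h_\gamma=\mathrm{Lie}\,H_\gamma$. The number
$$\Delta=\det(1-\mathrm{Ad}\,\gamma\mid\mathfrak m_\gamma)$$
depends only on $X$. It satisfies $|\Delta|\ge|p|^{n/(p-1)}$, with equality if $N=p$.

Set $\kappa_2=160$, and $\kappa_p=8$ for odd $p$.

**Lemma 3.** *The image $\bar\Omega$ of $\Omega$ in $G(k)$ has at most $\kappa_p q^n$ elements.*

*Proof.* Its elements have $p$-power order, so they are unipotent. Centralizer dimension cannot drop under specialization, so they lie in geometric classes of dimension at most $n$.

Let $\mathcal C$ be a nontrivial unipotent class with a $k$-point. By Lang's theorem, $|\mathcal C(k)|$ is a weighted average of numbers $|G(k)|/|Z^\circ(k)|$, where $Z^\circ$ runs over the reduced connected centralizers of points of $\mathcal C(k)$. Each $Z^\circ$ has rank at most $3$, so it has at least $q^{\dim Z^\circ}(1-q^{-1})^3$ points. Thus
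$$|\mathcal C(k)|\le(1-q^{-1})^{-3}q^{\dim\mathcal C},$$
and this also holds for the trivial class.

The unipotent classes of $F_4$ are listed in [LS, Ch. 22]. In characteristic $2$ there are $20$, which gives the constant $20\cdot2^3=160$. In odd characteristic their dimensions are
$$0,16,22,28,30,30,34,36,36,38,40,42,42,44,46,48.$$
These are even, and each occurs at most twice. This gives the constant $2\,(3/2)^3(1-3^{-2})^{-1}<8$. ∎

**Proposition 4.** *We have*
$$\nu_v(\Omega)\le\kappa_p\,|\Delta|^{-3/2}\,|p|^{-(52-n)/(p-1)}.\tag{6}$$
*If $N=2$, then moreover*
$$\nu_v(\Omega)\le160\,|2|^{-52}.\tag{7}$$

*Proof.* Put $t=\lfloor e/(p-1)\rfloor+1$, so that
$$|\varpi^t|<|p|^{1/(p-1)},\qquad q^{t-1}\le|p|^{-1/(p-1)}.$$
The matrix exponential in $\mathrm{End}(J\otimes O)$ maps $\varpi^t\mathfrak g_O$ bijectively onto the congruence subgroup $K(t)=\ker(K_v\to G(O/\varpi^t))$. Its left-trivialized differential at $Y$ is
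$$\sum_{j\ge0}\frac{(-\mathrm{ad}\,Y)^j}{(j+1)!}\equiv1\pmod\varpi.$$
So $\exp$ preserves measure. The same holds for its restriction from $\varpi^t(\mathfrak h_\gamma\cap\mathfrak g_O)$ to $H_\gamma(F_v)$.

To prove (6), we thicken $\Omega$ in the directions of the centralizers, as in Harish-Chandra descent. Consider the map
$$\Psi(\gamma,Y)=\gamma\exp Y,\qquad\gamma\in\Omega,\quad Y\in\varpi^t(\mathfrak h_\gamma\cap\mathfrak g_O).$$

*The map $\Psi$ is injective.* Distinct $p$-power roots of unity are at distance at least $|p|^{1/(p-1)}>|\varpi^t|$. The operator $\exp Y$ commutes with $\gamma$, and its eigenvalues are within $|\varpi^t|$ of $1$. So on the generalized $\lambda$-eigenspace of $y=\gamma\exp Y$, the element $\gamma$ acts as the unique $p$-power root of unity within $|\varpi^t|$ of $\lambda$. Thus $y$ determines $\gamma$, and then $Y$.

*Its Jacobian has absolute value $|\Delta|$.* As in Weyl's integration formula, this absolute value is $|\det(1-\mathrm{Ad}\,y\mid\mathfrak m_\gamma)|$. The eigenvalues of $\mathrm{Ad}\,y$ on $\mathfrak m_\gamma$ are $\xi u$, where $\xi\ne1$ runs over those of $\mathrm{Ad}\,\gamma$ and $|u-1|\le|\varpi^t|$. For these, $|1-\xi u|=|1-\xi|$.

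The image of $\Psi$ lies in $K_v$ and reduces into $\bar\Omega$. Comparing volumes and using Lemma 3, we get
$$|\Delta|\,q^{-t(52-n)}\int_\Omega\mathrm{vol}(\mathfrak h_\gamma\cap\mathfrak g_O)\,d\nu_v(\gamma)\le\kappa_p\,q^{n-52}\,\mathrm{vol}(\mathfrak g_O).\tag{8}$$

Let $L$ be the orthogonal projection of $\mathfrak g_O$ to $\mathfrak m_\gamma$. Then
$$\mathrm{vol}(\mathfrak g_O)=\mathrm{vol}(\mathfrak h_\gamma\cap\mathfrak g_O)\,\mathrm{vol}(L).$$
The lattice $L'=(1-\mathrm{Ad}\,\gamma)L=(1-\mathrm{Ad}\,\gamma)\mathfrak g_O$ lies in $\mathfrak m_\gamma\cap\mathfrak g_O$. Hence $B(L,L')\subset O$, and so
$$|\Delta|\,\mathrm{vol}(L)^2=\mathrm{vol}(L)\,\mathrm{vol}(L')\le1.$$
The integrand in (8) is therefore at least $|\Delta|^{1/2}\mathrm{vol}(\mathfrak g_O)$. It follows that
$$\nu_v(\Omega)\le\kappa_p|\Delta|^{-3/2}q^{(t-1)(52-n)},$$
which gives (6).

Now let $N=2$, so $t=e+1$. Let $\nu'$ be the measure that $B$ induces on $X(F_v)$ as a submanifold of $G(F_v)$, using Gram determinants of left-translated tangent vectors. The orbit map at $\gamma$ has differential $-2$ on $\mathfrak m_\gamma$. Hence $\nu'=|2|^n\nu_v$.

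Fix $\gamma\in\Omega$. If $Y\in\varpi^t\mathfrak g_O$ and $(\gamma\exp Y)^2=1$, then $\mathrm{Ad}(\gamma)Y=-Y$. So
$$\Omega\cap\gamma K(t)\subset\gamma\exp\big(\varpi^t(\mathfrak m_\gamma\cap\mathfrak g_O)\big).$$
Both $B$ and the differential of $\exp$ are integral. Thus, in coordinates given by a basis of $\mathfrak m_\gamma\cap\mathfrak g_O$, this parametrization has integral Gram determinant. Therefore $\nu'(\Omega\cap\gamma K(t))\le q^{-tn}$.

By Lemma 3 and the smoothness of $G$, the set $\Omega$ meets at most $160\,q^{n+52e}$ cosets of $K(t)$. We conclude that
$$\nu_v(\Omega)\le q^{en}\cdot160\,q^{n+52e}\cdot q^{-(e+1)n}=160\,q^{52e}.$$
This is (7). ∎

## 5. The contribution of the reflections

**Proposition 5.** *We have $m(X_1)=M'$ and $M'/M\le812^dD^{-8}$.*

*Proof.* Let $P\subset\mathbb P(\mathrm{Her}_3(\mathcal O))$ be the Cayley plane, defined by $x^\sharp=0$. It is smooth and projective over $\mathbb Z$, of relative dimension $16$. Its geometric fibres are the homogeneous space $E_6/P_1$ of the norm isometry group. Its anticanonical bundle is the twelfth power of the hyperplane bundle.

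Let $P_0\subset P$ be the hyperplane section $\mathrm{Tr}\,x=0$, and put $Y=P\setminus P_0$. Through $\epsilon=x/\mathrm{Tr}\,x$, the scheme $Y$ parametrizes primitive idempotents. The standard point counts (see [Wi, Ch. 4]) are
$$|P(\mathbb F_q)|=(q^8+q^4+1)\frac{q^9-1}{q-1},\qquad|Y(\mathbb F_q)|=\frac{|F_4(q)|}{|\mathrm{Spin}_9(q)|}=q^8(q^8+q^4+1).$$
Hence $|P_0(\mathbb F_q)|=(q^8+q^4+1)(q^8-1)/(q-1)$.

The chart $x_{11}=1$ of $P$ is affine $16$-space over $\mathbb Z$. Its coordinates are the other two entries $c,c'$ of the first row, and on it
$$\mathrm{Tr}\,x=1+n_{\mathcal O}(c)+n_{\mathcal O}(c').$$

The section $P_0$ is smooth in every characteristic. To see this, move a geometric point of $P_0$ to $\mathrm{diag}(1,0,0)$ by a norm isometry. The linear form $\mathrm{Tr}$ becomes $T(u,\cdot)$, where $T$ is the bilinear trace and $u$ has norm $1$ [GPR, §15]. If this hyperplane were tangent to $P$ at that point, the chart shows that the first row of $u$ would vanish. Then $u$ would have norm $0$, a contradiction.

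*Reflections and idempotents.* For a primitive idempotent $\epsilon$, the involution $\sigma_\epsilon=U_{1-2\epsilon}$ has an $11$-dimensional fixed subalgebra. This is the direct sum of the line through $\epsilon$ and a simple algebra of dimension $10$, so it determines $\epsilon$. The centralizer of $\sigma_\epsilon$ is therefore the stabilizer of $\epsilon$, a form of $\mathrm{Spin}_9$. Thus $\epsilon\mapsto\sigma_\epsilon$ identifies $Y_F$ with $X_1$.

For finite $v$ we claim that
$$\sigma_\epsilon\in K_v\iff2\epsilon\in J\otimes O_v.\tag{9}$$
Write $2\epsilon=\varpi^{-j}x$, with $x$ a unimodular vector of $J\otimes O_v$. Since $x^\sharp=0$,
$$\sigma_\epsilon(y)=y-\varpi^{-j}\{1\,y\,x\}+\varpi^{-2j}T(x,y)x.$$
If $j\le0$, this is integral. If $j>0$, choose an integral $y$ with $T(x,y)=1$, which is possible because $T$ is regular. The last term then has a pole of order $2j$, which the other terms cannot cancel. This proves (9).

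The stabilizer $\mathrm{Spin}_9$ is simply connected. So it has Tamagawa number $1$, trivial $\ker^1$, and trivial $H^1$ at every finite place. It follows that $X_1(\mathbb A)$ is a single adelic orbit containing a single rational orbit. Formula (4) becomes
$$m(X_1)/M=\nu(X_1(\mathbb A)\cap\mathcal K).$$

By the product formula, we may compute $\nu$ with any invariant gauge form on $Y_F$. Take the top-degree form $\omega$ on $P/\mathbb Z$ with divisor $-12P_0$. It is invariant because $G$ has no nontrivial characters. On the chart, $\omega=\pm(\mathrm{Tr}\,x)^{-12}\,dc\,dc'$.

*Real places.* The lattice $\mathcal O^2$ is unimodular for the polar form of the norm. So the region $n_{\mathcal O}(c)+n_{\mathcal O}(c')\le s$ has volume $(2\pi s)^8/8!$, and
$$\int_{Y(\mathbb R)}|\omega|=\frac{(2\pi)^8}{7!}\int_0^\infty\frac{s^7\,ds}{(1+s)^{12}}=\frac{(2\pi)^8\,3!}{11!}.$$

*Finite places.* Let $\mu$ be the canonical measure on $P(O_v)$, which gives each residue disc mass $q^{-16}$. For unimodular representatives $x$ we have $|\omega|=|\mathrm{Tr}\,x|^{-12}\mu$. By (9), we must integrate over the set $v(\mathrm{Tr}\,x)\le v(2)$.

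The part with $v(\mathrm{Tr}\,x)=0$ contributes
$$a_v=q^{-16}|Y(\mathbb F_q)|=\frac{1-q^{-12}}{1-q^{-4}}.$$
Since $P_0$ is smooth, the part with $v(\mathrm{Tr}\,x)=j\ge1$ contributes
$$q^{12j}\,|P_0(\mathbb F_q)|\,q^{-15-j}(1-q^{-1})=a_v(1-q^{-8})q^{11j}.$$

Multiplying over all places,
$$\frac{m(X_1)}M=D^{-8}\Big(\frac{(2\pi)^8\,3!}{11!}\Big)^d\frac{\zeta_F(4)}{\zeta_F(12)}\,\beta(F).$$
By (1), the right side equals $M'/M$.

Induction on $e_v$ shows that the factor of $\beta(F)$ at $v$ is at most $q_v^{11e_v}$. So $\beta(F)\le2^{11d}$. The stated bound follows from $(2\pi)^8\,3!/11!<0.366$ and $\zeta(4)<1.083$. ∎

**A check over $\mathbb Z$.** For $F=\mathbb Q$, the formula gives $M'/M=2041\cdot273/691$. The two definite algebras carry the fractions $91/691$ and $600/691$ of the mass. They contain $723$ and $819$ elements with $x^\sharp=0$ and $\mathrm{Tr}\,x=2$, respectively [EG, Hö]. Indeed,
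$$91\cdot723+600\cdot819=557193=2041\cdot273.$$

## 6. Proof of Theorem B

For a class $X$ of prime order or of order $4$, put $a=a(X)=n/2-z/4$. By the table in §3.1 and (3),
$$a(X_1)=8,\qquad14\le a(X)\le24\quad\text{if }X\ne X_1.\tag{10}$$

**Lemma 6.** *If $X$ has prime order, then*
$$\frac{m(X)}M\le16\,\big(\tfrac34\cdot60^{\,a-2}\big)^dD^{-a}.$$

*Proof.* For $X_1$, this follows from Proposition 5.

By Lemma 1, the only other class of involutions has centralizer of type $A_1C_3$. For this class $a=14$ and $V_H<286$, and (7) gives $W(X)\le(160\cdot2^{52})^d$. The claim follows from Proposition 2, because
$$160\cdot2^{52}\cdot286\cdot\zeta(2)^4<1.52\cdot10^{21}<\tfrac34\cdot60^{12}.$$

Let the order $p$ be odd. Then $n\ge30$ and $p^{1/(p-1)}\le\sqrt3$. So (6) gives
$$W(X)\le\big(8\cdot(\sqrt3)^{52+n/2}\big)^d.$$
Proposition 2 yields $m(X)/M\le16A^dD^{-a}$, where
$$A=\frac{8\cdot3^{26}\cdot90}{\Pi_G}\,(2\pi\sqrt3)^{n/2}\,\zeta(2)^{4-z}\,4.54^z.$$
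The first factor is less than $3.2\cdot10^5$. Also $60/(2\pi\sqrt3)>5.5$ and $4.54\cdot60^{1/4}<12.7$. Therefore
$$\frac A{60^{a-2}}\le\frac{1.152\cdot10^9\cdot1.645^{4-z}\cdot12.7^z}{5.5^{n/2}}.$$
If $z\le1$, the right side is less than $0.52$, since $n\ge30$. If $z\ge2$, it is less than $0.05$, since $n\ge40$. ∎

We need two further bounds, both polynomial in $d$.

First, there are at most $N^4$ geometric classes of elements of order $N$, since each meets a fixed maximal torus. By Lemma 1, at most $(12d+1)^5$ classes of prime order or order $4$ meet $G(F)$.

Second, $|\Gamma_x|\ll d^{108}$, with an absolute implied constant. Indeed, by Jordan's theorem the finite group $\Gamma_x\subset GL_{27}(F)$ has an abelian subgroup of absolutely bounded index. That subgroup can be diagonalized. Its diagonal entries are roots of unity of degree at most $27d$ over $\mathbb Q$. There are $O(d^4)$ such roots of unity, because $\varphi(j)\ge\sqrt{j/2}$.

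Consequently, for every class $X$,
$$\#\{x:\Gamma_x\cap X(F)\ne\emptyset\}\ll d^{108}\,m(X).\tag{11}$$

**Proof of part 1.** Let $h^*$ be the number of $x$ with $\Gamma_x\ne1$. Since $h-M=\sum_x(1-|\Gamma_x|^{-1})$, we have
$$0\le h-M\le h^*\le2(h-M).\tag{12}$$

Odlyzko [Od] proved unconditionally that $D^{1/d}\ge60-o(1)$ for totally real fields as $d\to\infty$. So $D^{1/d}\ge59.8$ for all large $d$. As $0\le a-2\le22$ and $\frac34(60/59.8)^{22}<0.9$, Lemma 6 gives
$$m(X)\ll0.9^d\,D^{-2}M$$
for every class of prime order. The implied constant is absolute, since the finitely many small degrees can be absorbed into it.

Every nontrivial $\Gamma_x$ contains an element of prime order. By (11),
$$h^*\ll d^{113}\,0.9^d\,D^{-2}M\ll D^{-2}M.$$
Together with (12), this proves part 1.

**Proof of the upper bound in part 2.** By (2) and Proposition 5,
$$E=\sum_{X\ne\{1\},\,X_1}m(X).$$
So $E$ is at most the number of $x$ for which $\Gamma_x$ contains an element that is neither the identity nor a reflection. Some power of such an element has odd prime order, or has order $4$, or is an involution of type $A_1C_3$.

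For a class $X$ of any of these three kinds, (6) gives $W(X)\le C_1^d$ with $C_1$ absolute. Proposition 2 and (10) then give $m(X)\le C_2^dD^{-14}M$, with $C_2$ absolute. By (1), $M\le C_3^dD^{26}$. Summing (11) over these classes yields $E\le C^dD^{12}$.

**Proof of the lower bound in part 2.** The group $\mathrm{Aut}(\mathcal O)$ has order $12096$, so it contains an involution. Let $\gamma_0$ be the induced involution of $\mathrm{Her}_3(\mathcal O)$. Its fixed subalgebra has rank $3+3\cdot4=15$, so $\gamma_0$ is not a reflection. Its centralizer $H$ is therefore a form of $(SL_2\times Sp_6)/\mu_2$, and $\tau(H)=2$.

Keep only the term of $\gamma_0$ in (4). The local factors are as follows.

* Each real place contributes the same positive constant $V_H$.
* By (5), each finite place $v\nmid2$ contributes
$$\frac{(1-q_v^{-8})(1-q_v^{-12})}{(1-q_v^{-2})(1-q_v^{-4})}\ge1.$$
* Each place $v\mid2$ contributes a positive number, since $\gamma_0\in K_v$. This number depends only on the field $F_v$, because $G$, $B$ and $\gamma_0$ are defined over $\mathbb Z$.

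The field $\mathbb Q_2$ has only finitely many extensions of degree at most $d$. Hence $E\gg_d D^{-14}M\gg_d D^{12}$. This completes the proof of Theorem B. ∎

**Proof of Corollary C.** Only finitely many number fields have discriminant below a given bound, so the first assertion follows from part 1 of Theorem B. If $\epsilon\ne0,1$ is an idempotent, then $U_{1-2\epsilon}$ is a nontrivial automorphism, which gives the second assertion. Finally, (12) and part 2 give $h^*\asymp M'+E\asymp_d D^{18}$. ∎

**An explicit range.** Suppose $D\ge100^d$, which forces $d\ge2$. By Lemma 6, the algebras with a nontrivial automorphism have total mass at most
$$16\,(12d+1)^5\big(\tfrac34\cdot0.6^6\cdot10^{-4}\big)^dM<M/100.$$
So definite Albert $O_F$-algebras with trivial automorphism group exist for all such fields. This includes every real quadratic field of discriminant at least $10^4$.
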